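\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}

\title[Edge-cone classes without constant scalar curvature]{Edge-cone conformal classes \\ without constant scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Yamabe equation can have no positive solution at all, minimizing or not, on a manifold whose only singularity is a smooth edge of codimension two. In dimensions $3\le n\le 24$, every standard edge-cone sphere of angle at most $2\pi$, including the round sphere, is a limit of edge-cone metrics whose conformal classes contain no metric of constant scalar curvature. The obstruction comes from the variation of the cone angle along the edge. For $n\ge5$ it persists under perturbations without any symmetry.
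\end{abstract}

\maketitle

\section*{Introduction}

Every conformal class on a closed manifold of dimension $n\ge3$ contains a metric of constant scalar curvature. By the work of Yamabe, Trudinger, Aubin and Schoen (see \cite{LP}), one is found by minimizing the normalized total scalar curvature. The minimum is the \emph{Yamabe constant} of the class.

Akutagawa, Carron and Mazzeo \cite{ACM} extended the variational theory to compact stratified spaces. They proved that a minimizer exists if the scalar curvature is in $L^q$ for some $q>n/2$ and the Yamabe constant is strictly below a \emph{local Yamabe constant}. The simplest non-isolated singularities are the \emph{edge-cone} singularities, modeled on the product of $\R^{n-2}$ with a two-dimensional cone. Their local Yamabe constant was computed by Mondello \cite{Mo}.

When the two constants agree, the theory can fail in two ways. The first is that no minimizer exists. Akutagawa and Mondello \cite{AM} showed that this happens for the standard edge-cone sphere $(\s^n,h_a)$ of angle $2\pi a\ge4\pi$. The metric $h_a$ has constant curvature, however, so the Yamabe equation is still solvable there. The second is that the equation has no solution. Viaclovsky \cite{Vi} found such examples among four-dimensional orbifolds with one singular point; see \cite{JR} for other obstructions at isolated conical points, and \cite{FM}, \cite{FMM} for existence results. His proof uses Obata's argument on a Ricci-flat ALE space. To our knowledge, no example of the second kind was known for edge-cone metrics.

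We give such examples. They are explicit, their cone angles are smaller than $2\pi$, and they are arbitrarily close to the standard ones. As in \cite[Definition 1.1]{AM}, the cone angle may depend on the point of the edge. We write $x_1$ for the first coordinate function on $\s^{n-2}\subset\s^n$.

\begin{maintheorem}
Let $3\le n\le24$ and $a_0\in(0,1)$. There is $\eps>0$ with the following property. Let $a$ be a smooth non-constant function on $\s^{n-2}$ such that
$$|a-a_0|\le\eps\qquad\text{and}\qquad\langle\nabla a,\nabla x_1\rangle\ge0 .$$
Then $\s^n$ carries an edge-cone metric $g_a$ of cone angle $2\pi a(x)$ at $x\in\s^{n-2}$, with positive Yamabe constant and with scalar curvature in $L^q$ for some $q>n/2$, such that no metric $u^{\frac4{n-2}}g_a$, with $u$ bounded or in $W^{1,2}$, has constant scalar curvature on the regular set.
\end{maintheorem}

One can take $a=a_0+\eps x_1$. As $a\to a_0$, the metrics $g_a$ converge to $h_{a_0}$, uniformly on $\s^n$ and smoothly away from the edge. Thus, although $h_{a_0}$ is a Yamabe minimizer \cite{Mo}, an arbitrarily small perturbation destroys every solution, at every energy level. Letting $a_0\to1$, we see that the round sphere is also a limit of unsolvable edge-cone classes. For $n\geq5$, Theorem \ref{stable} shows that the examples remain unsolvable after perturbations which need not have any symmetry.

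The metric $g_a$ is invariant under rotations around the edge. We extend the angle function to the interior by means of a harmonic function on hyperbolic space, chosen so that the Yamabe equation for \emph{invariant} functions becomes exactly a prescribed scalar curvature equation on the round sphere. That equation is obstructed by the Kazdan--Warner identity \cite{KW}.

The main work is to prove that \emph{every} solution is invariant, with no bound on its energy. It has two parts. The first is an a priori estimate, which uses the local blow-up analysis of Khuri, Marques and Schoen \cite{KMS}. The second is a symmetry theorem for solutions on a flat cone which may be singular along the whole edge. This is an analogue of the cylindrical symmetry of Caffarelli, Gidas and Spruck \cite{CGS}, and we prove it by moving spheres (cf.\ \cite{LZ95}). Inversions centered off the edge are not defined on the cone. We therefore use them on a slit domain, where the angle deficit supplies the missing boundary inequality.

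The result has three limitations. We do not decide whether the Yamabe equation is always solvable when the cone angle is constant. We do not treat angles greater than $2\pi$. Finally, the bound $n\le24$ is inherited from \cite{KMS}; compactness for the smooth Yamabe equation fails in higher dimensions \cite{BM}.

Section 1 contains the construction of the metrics $g_a$. The a priori estimate is proved in Section 2 and the symmetry theorem in Section 3. In Section 4 we deduce the Main Theorem. The last section deals with non-symmetric perturbations.

\section{Preliminaries}

Throughout, $p=\frac{n+2}{n-2}$, and $L_g=-\Delta_g+\frac{n-2}{4(n-1)}R_g$ is the conformal Laplacian.

\subsection*{The Yamabe problem for edge-cone metrics}
Let $\Sigma$ be a closed submanifold of codimension two in a closed $n$-manifold, and let $\Omega$ be its complement. Following \cite{AM}, an \emph{edge-cone metric} is a Riemannian metric on $\Omega$ which, near $x\in\Sigma$, differs from a model
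$$h+dr^2+a(x)^2r^2d\theta^2$$
by $O(r^\nu)$ for some $\nu>0$. Here $h$ is a metric on $\Sigma$ and $r$ is the distance to $\Sigma$. The \emph{cone angle} at $x$ is $2\pi a(x)$.

By a \emph{solution of the Yamabe equation} we mean a smooth positive function $u$ on $\Omega$, bounded or in $W^{1,2}$, such that $L_gu=\lambda u^p$ for some $\lambda\in\R$. This equation says that $u^{\frac4{n-2}}g$ has constant scalar curvature.

We often use that $\Sigma$ has zero capacity. In particular, $C_c^\infty(\Omega)$ is dense in $W^{1,2}$, and positive superharmonic functions extend across $\Sigma$ as superharmonic functions.

\subsection*{Edge-cone spheres of variable angle}
Consider the hemisphere
$$D=\{(x,y)\in\R^{n-1}\times(0,\infty):|x|^2+y^2=1\},$$
with its round metric $g_D$ and gradient $\nabla$. Its boundary is $\Sigma=\s^{n-2}$, and
$$\Omega=\s^n\setminus\Sigma=D\times\s^1,\qquad \theta\in\s^1=\R/2\pi\mathbb Z .$$
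For a constant $a$, the standard edge-cone metric is $h_a=g_D+a^2y^2d\theta^2$. The metric $g_\Hy=y^{-2}g_D$ makes $D$ a model of the hyperbolic space $\Hy=\Hy^{n-1}$.

Now let $a$ be a smooth positive function on $\Sigma$, and put $\Phi(s)=\int_1^s\tau^{-\frac{n-1}2}d\tau$. Define $A$ on $\overline D$ by requiring that
$$\Phi(A)\ \text{ is the bounded $g_\Hy$-harmonic extension of }\ \Phi(a),$$
and set
\begin{equation}\label{ga}
g_a=g_D+A^2y^2d\theta^2 .
\end{equation}
The maximum principle gives $\min a\le A\le\max a$. By interior estimates, if $a\to a_0$ uniformly, then $A\to a_0$ uniformly on $\Hy$ together with all hyperbolic derivatives.

Since $\Delta_\Hy=y^2\Delta_D-(n-3)y\langle\nabla y,\nabla\,\cdot\,\rangle$, the equation for $A$ reads
\begin{equation}\label{eqA}
\Delta_DA=(n-3)P+\frac{n-1}2\frac{|\nabla A|^2}A,\qquad\text{where } P=\frac{\langle\nabla y,\nabla A\rangle}y .
\end{equation}
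The warped product formula $R_{g_a}=(n-1)(n-2)-2\Delta_D(Ay)/(Ay)$ then gives
\begin{equation}\label{scal}
R_{g_a}=n(n-1)-(n-1)\Big(\frac{2P}A+\frac{|\nabla A|^2}{A^2}\Big).
\end{equation}

\begin{lemma}\label{edge}
The function $A$ is Lipschitz on $\overline D$. The metric $g_a$ is an edge-cone metric of angle $2\pi a$, and $R_{g_a}\in L^q$ for some $q>n/2$.
\end{lemma}

\begin{proof}
If $n=3$, then $\Phi(A)$ is also $g_D$-harmonic, hence smooth on $\overline D$. So $R_{g_a}=O(1/y)$, which is in $L^q$ for all $q<2$.

Let $n\ge4$, and use half-space coordinates $(\zeta,r)\in\R^{n-2}\times(0,\infty)$ near a point of $\Sigma$. The harmonic extension of a smooth function $f$ on $\Sigma$ is
\begin{equation}\label{poisson}
F(\zeta,r)=c\int_{\R^{n-2}}\frac{f(\zeta+rw)}{(1+|w|^2)^{n-2}}\,dw .
\end{equation}
Clearly $|\partial_\zeta F|\le C$. Since the kernel is even,
$$|\partial_rF|\le C\int_{\R^{n-2}}\frac{|w|\min\{r|w|,1\}}{(1+|w|^2)^{n-2}}\,dw\le Cr(1+|\log r|).$$
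Thus $A$ is Lipschitz and $|R_{g_a}|\le C(1+|\log y|)$. In all dimensions $A=a+O(y)$, which gives the edge-cone asymptotics.
\end{proof}

The next lemma is the reason for our choice of $A$. Put
$$\Delta_0=\Delta_D+\langle\nabla\log y,\nabla\,\cdot\,\rangle,\qquad K=A^{-\frac2{n-2}} .$$
The Laplacian of the round sphere is $\Delta_0+y^{-2}\partial_\theta^2$.

\begin{lemma}\label{reduce}
Let $U=A^{1/2}u$. The equation $L_{g_a}u=\lambda u^p$ is equivalent to
\begin{equation}\label{eqU}
-\Delta_0U-A^{-2}y^{-2}U_{\theta\theta}+\frac{n(n-2)}4U=\lambda KU^p .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta_{g_a}=\Delta_0+\langle\nabla\log A,\nabla\,\cdot\,\rangle+A^{-2}y^{-2}\partial_\theta^2$. Therefore
$$A^{1/2}\Delta_{g_a}u=\Delta_0U+A^{-2}y^{-2}U_{\theta\theta}-\frac{\Delta_0A^{1/2}}{A^{1/2}}\,U .$$
By \eqref{eqA} and \eqref{scal},
$$\frac{\Delta_0A^{1/2}}{A^{1/2}}=\frac{n-2}4\Big(\frac{2P}A+\frac{|\nabla A|^2}{A^2}\Big)=\frac{n(n-2)}4-\frac{n-2}{4(n-1)}R_{g_a}.$$
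Finally, $A^{1/2}u^p=KU^p$.
\end{proof}

Integrals over $\s^n$ are taken with respect to the round measure unless another is indicated. The quadratic form of \eqref{eqU} is
\begin{gather*}
\B(U)=\E(U)+\int_{\s^n}A^{-2}y^{-2}U_\theta^2,\\
\text{where}\quad\E(U)=\int_{\s^n}|\nabla U|^2+\frac{n(n-2)}4U^2
\end{gather*}
and $\nabla$ still denotes the gradient along $D$. The form $\B$ is coercive on $W^{1,2}(\s^n)$, so the Yamabe constant of $g_a$ is positive.

Equation \eqref{eqU} is uniformly elliptic on $\s^n$, in divergence form and with bounded coefficients. A bounded solution on $\Omega$ lies in $W^{1,2}$, by Caccioppoli's inequality. A solution in $W^{1,2}$ is a weak solution on $\s^n$, and it is bounded by the Brezis--Kato argument \cite{BK}. Testing with $U$ shows that $\lambda>0$. \emph{We may thus assume that a solution is bounded, belongs to $W^{1,2}$, and has $\lambda=1$.}

\subsection*{The hyperbolic picture}
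For a constant $a>0$, let $Z_a$ be $\Hy\times\s^1$ with the metric $\gamma_a=y^{-2}h_a=g_\Hy+a^2d\theta^2$; this conformal model is also used in \cite{Mo}. Its conformal Laplacian is $-\Delta-\frac{(n-2)^2}4$. Put $t=a\theta\in\R/2\pi a\mathbb Z$. In half-space coordinates,
$$r^2\gamma_a=|d\zeta|^2+dr^2+r^2dt^2$$
is the flat cone of angle $2\pi a$ with its \emph{axis} $\{r=0\}$ removed. A function $v$ on $Z_a$ corresponds to $r^{-\frac{n-2}2}v$ on the cone.

If $u$ solves the Yamabe equation for $g_a$, then $v=y^{\frac{n-2}2}u$ is a bounded solution of
\begin{equation}\label{eqv}
L_\gamma v=v^p
\end{equation}
for $\gamma=g_\Hy+A^2d\theta^2$, and $KU^{p-1}=y^{-2}v^{p-1}$. For $\varphi\in C_c^\infty(\Omega)$ and $\psi=y^{\frac{n-2}2}\varphi$ we have
\begin{equation}\label{conf}
\E(\varphi)=\int_{\Hy\times\s^1}|\nabla_\Hy\psi|^2-\frac{(n-2)^2}4\psi^2,\qquad\int_{\s^n}y^{-2}\varphi^2=\int_{\Hy\times\s^1}\psi^2 .
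\end{equation}

\section{A priori estimates}

This section is devoted to the following bound.

\begin{prop}\label{bound}
Let $3\le n\le24$ and let $a\in(0,1)$ be a constant. Let $\gamma_i$ be metrics on $Z_a$ which converge to $\gamma_a$ uniformly with all derivatives. If $v_i$ are bounded positive solutions of $L_{\gamma_i}v_i=v_i^p$, then $\limsup_i\,\sup v_i<\infty$.
\end{prop}

We need two known results. By \cite{CGS}, every positive solution of $-\Delta v=v^p$ on $\R^n$ is a standard bubble. In particular it has exactly one critical point, which is a non-degenerate maximum. The second result is local.

\begin{theorem}[{\cite[Sections 2, 7 and 8]{KMS}}]\label{kms}
Let $3\le n\le24$. Let $\gamma_i\to\gamma$ smoothly near a point $\bar x$, and let $v_i>0$ solve $L_{\gamma_i}v_i=v_i^p$ there. Suppose that $\bar x$ is an isolated blow-up point: there are local maxima $x_i\to\bar x$ with $v_i(x_i)\to\infty$, and $v_i\le C\,d(\cdot,x_i)^{-\frac{n-2}2}$ on a fixed neighbourhood of $\bar x$. Then:
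\begin{itemize}
\item[(i)] a subsequence of $v_i(x_i)v_i$ converges, on a punctured neighbourhood of $\bar x$, to a positive solution $G$ of $L_\gamma G=0$ with a pole at $\bar x$;
\item[(ii)] if $\gamma$ is conformally flat, and $G$ corresponds to $c|x|^{2-n}+b(x)$ with $b$ harmonic in a flat conformal chart centered at $\bar x$, then $b(0)\le0$.
\end{itemize}
\end{theorem}

Statement (i) expresses that isolated blow-up points are simple. Statement (ii) is the local sign restriction on the Pohozaev integral of $G$, which in a flat chart is a negative multiple of $b(0)$.

\begin{proof}[Proof of Proposition \ref{bound}]
The first two steps follow Schoen's scheme (see \cite{LZ99}, \cite{KMS}). We include them because $Z_a$ is not compact. We pass to subsequences freely, and use that $Z_a$ is homogeneous.

Put $\ell_i=v_i^{-\frac2{n-2}}$. Let $S_i$ be the set of points $x$ such that $\ell_i(x)\le1$ and $v_i(x)>v_i(x')$ for every other point $x'$ of the ball $B(x,\ell_i(x))$.

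\smallskip\noindent
\emph{Step 1: $\ell_i\ge c\min\{1,d(\cdot,S_i)\}$, with $c>0$ independent of $i$.}
Otherwise there are points $x_i$ with $\ell_i(x_i)/r_i\to0$, where $2r_i=\min\{1,d(x_i,S_i)\}$. Maximize $(r_i-d(\cdot,x_i))/\ell_i$ over $B(x_i,r_i)$, and rescale by the value of $\ell_i$ at the maximum point. The rescaled solutions converge in $C^2_{loc}(\R^n)$ to a standard bubble. Its non-degenerate maximum produces a point of $S_i$ in $B(x_i,r_i)$, which is absurd.

\smallskip\noindent
\emph{Step 2: the sets $S_i$ are uniformly separated.}
If $x\ne x'$ lie in $S_i$ and $v_i(x')\le v_i(x)$, the definition of $S_i$ gives
\begin{equation}\label{sep}
\ell_i(x)\le\ell_i(x')\le d(x,x').
\end{equation}
As $v_i$ is bounded, the infimum $d_i$ of the distances between distinct points of $S_i$ is positive. Suppose that $d_i\to0$. Choose $x_i\neq x_i'$ in $S_i$ at distance at most $2d_i$, and rescale by $d_i$ around $x_i$. The metrics converge to the Euclidean one, and the sets $S_i$ converge to a discrete set $S\subset\R^n$. The points $x_i,x_i'$ tend to distinct points $0,e\in S$.

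By Step 1, the rescaled solutions $\tilde v_i$ are locally bounded off $S$. By Step 1 and the definition of $S_i$, each point of $S$ either has a neighbourhood where $\tilde v_i$ is bounded or is an isolated blow-up point. By \eqref{sep}, the values of $\tilde v_i$ at $x_i$ and $x_i'$ are bounded away from zero.

If there is no blow-up point, the limit is a standard bubble with two critical points, which is impossible. If there is one, Theorem \ref{kms}(i) and Harnack's inequality show that $\tilde v_i\to0$ locally uniformly off the blow-up points. Hence both $0$ and $e$ are blow-up points. For the same reasons, $\tilde v_i(0)\tilde v_i$ converges to a positive harmonic function $G$ on $\R^n\setminus S$ with poles at $0$ and $e$. If $c,c'>0$ are the coefficients of these poles, the maximum principle gives
$$G\ge c|x|^{2-n}+c'|x-e|^{2-n}.$$
This contradicts Theorem \ref{kms}(ii).

\smallskip\noindent
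\emph{Step 3.}
Suppose that $\sup v_i\to\infty$. By Steps 1 and 2, after applying isometries of $Z_a$ there is an isolated blow-up point $\bar x=(\bar z,0)$. Its limit $G$ is a positive solution of $L_{\gamma_a}G=0$ on the complement of a discrete subset of $Z_a$. Normalize its pole at $\bar x$. Then $G\ge G_a$, where $G_a$ is the minimal Green function of $L_{\gamma_a}$ with pole $\bar x$. In terms of the heat kernel $H_\tau$ of $\Hy$,
$$G_a(z,t)=\sum_{j\in\mathbb Z}\int_0^\infty e^{\frac{(n-2)^2}4\tau}H_\tau(z,\bar z)\,\frac{e^{-(t+2\pi aj)^2/4\tau}}{\sqrt{4\pi\tau}}\,d\tau .$$
The term $j=0$ does not depend on $a$. At $\bar x$, each of the other terms is strictly decreasing in $a$. Since $a<1$, the difference $G_a-G_1$ is positive at $\bar x$. But $Z_1$ is conformal to $\R^n\setminus\R^{n-2}$, where $G_1$ becomes a multiple of the Euclidean fundamental solution. So $b(0)>0$, which again contradicts Theorem \ref{kms}(ii).
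\end{proof}

\section{Symmetry for cone angles smaller than $2\pi$}

Limits of the solutions in Proposition \ref{bound} are bounded on $Z_a$, but on the flat cone they may be singular along the axis. The following theorem allows this. It holds for every $n\ge3$.

\begin{theorem}\label{sym}
Let $a\in(0,1)$ be a constant. Let $v>0$ solve $L_{\gamma_a}v=\lambda v^p$ on $Z_a$, where $\lambda\ge0$ is a constant and $\lambda v^{p-1}$ is bounded. Then $v$ does not depend on $t$, and $|\nabla_\Hy\log v|\le\frac{n-2}2$.
\end{theorem}

The statement fails for $a=1$, as one sees from a bubble centered off the axis.

\begin{proof}
Fix $C_0$, and let $\mathcal S$ be the set of all such functions $v$ with $\lambda v^{p-1}\le C_0$. This set is invariant under isometries of $Z_a$ and under multiplication by positive constants. By Harnack's inequality, $|d\log v|$ is uniformly bounded on $\mathcal S$, and the elements which equal $1$ at a given point form a compact set in $C^\infty_{loc}$. For $v\in\mathcal S$, the function $V=r^{-\frac{n-2}2}v$ solves $-\Delta V=\lambda V^p$ on the flat cone, off the axis.

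For distinct points $x=(z,t)$ and $x'=(z',t')$, let $d$ be the hyperbolic distance from $z$ to $z'$. Let $\vartheta\in[0,\pi a]$ be the distance from $t$ to $t'$ on the circle. Put
$$s=\frac2{n-2}\log\frac{v(x)}{v(x')},\qquad m=\sup\frac{\cosh s-\cos\vartheta}{\cosh d-\cos\vartheta},$$
where the supremum is over all $v\in\mathcal S$ and $x\ne x'$. If $m\le1$, then always $|s|\le d$, and the theorem follows.

\smallskip\noindent
\emph{Step 1: $m$ is finite.}
For $d\le1$ the quotient is bounded, by the gradient estimate. For $d\ge1$, choose coordinates with $z=(0,1)$ and $z'=(0,e^{-d})$. The function $V$ is positive and superharmonic on the whole cone, which is bi-Lipschitz to $\R^n$. The weak Harnack inequality and the gradient estimate near $x$ give $V(x')\ge cV(x)$, that is, $s\le d+C$. Exchanging $x$ and $x'$ we get $|s|\le d+C$, as required.

From now on we suppose that $m>1$, and seek a contradiction.

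\smallskip\noindent
\emph{Step 2: inversions.}
Write points of $\R^n$ as $(\zeta,re^{it})$. Consider the inversion in a sphere of radius $\rho$, whose center $e$ is at distance $h$ from the axis. Suppose that it maps $x$ to $x'$, so that $x'-e=\mu(x-e)$ with $\mu=\rho^2/|x-e|^2$. Then
$$|r'e^{it'}-\mu re^{it}|^2=(\mu-1)^2h^2,\qquad|x-x'|^2=\frac{(\mu-1)^2\rho^2}\mu .$$
Also $|x-x'|^2=2rr'(\cosh d-\cos(t-t'))$. With $k=\log(\mu r/r')$, these identities give
\begin{equation}\label{inv}
\cosh k-\cos(t-t')=\frac{h^2}{\rho^2}\big(\cosh d-\cos(t-t')\big).
\end{equation}

Let $B$ be the ball of radius $\rho=m^{-1/2}<1$ centered at $e=(0,1)$, and let $I$ be the inversion in $\partial B$. Define the slit domain
$$E=\{r>0,\ |t|<\pi\}\setminus\overline B .$$
We regard $V$ as a $2\pi a$-periodic function of $t\in\R$, so it is defined on $\overline B\cup E$. The Kelvin transform $V^I$ of $V|_{\overline B}$ is smooth on $\R^n\setminus B$, including the axis.

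Let $x'\in E$ and $x=I(x')$. The angle $t$ lies between $0$ and $t'$, so $\vartheta\le|t-t'|<\pi$. By \eqref{inv}, $k$ does not vanish on the connected set $E$. It tends to $+\infty$ at the axis, so $k>0$. Moreover
\begin{equation}\label{ratio}
\frac{V(x')}{V^I(x')}=e^{\frac{n-2}2(k-s)} .
\end{equation}
The definition of $m$ and \eqref{inv} give
\begin{align*}
\cosh s&\le m\cosh d-(m-1)\cos\vartheta\\
&\le m\cosh d-(m-1)\cos(t-t')=\cosh k .
\end{align*}
The second inequality is strict if $|t-t'|>\pi a$. \emph{Since $a<1$}, this happens when $t'$ is close to $\pi$. Hence $w=V-V^I$ is non-negative on $E$ and not identically zero. It is superharmonic, because $-\Delta w=\lambda(V^p-(V^I)^p)$. We conclude that
\begin{equation}\label{strict}
w>0\ \text{ on }E,\qquad\text{for every }v\in\mathcal S .
\end{equation}

\smallskip\noindent
\emph{Step 3: a maximizing sequence.}
Choose $v_j,x_j,x_j'$ for which the quotient tends to $m$, with $s_j\ge0$. Lift the points so that $|t_j-t_j'|=\vartheta_j$, and define $k_j>d_j$ by
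$$\cosh k_j-\cos\vartheta_j=m(\cosh d_j-\cos\vartheta_j).$$
Since $e^{d_j}\ge r_j/r_j'$, the number $\mu_j=e^{k_j}r_j'/r_j$ is greater than $1$. There is an inversion which maps $x_j$ to $x_j'$ with factor $\mu_j$, and by \eqref{inv} it has $h^2/\rho^2=m$. Dilations, translations along the axis and rotations around it are isometries of $Z_a$. We may therefore assume that this inversion is $I$ and that $x_j'\in E$.

Normalize $v_j(e)=1$. Along a subsequence, $v_j\to v\in\mathcal S$ and $x_j'\to x'\in\R^n\cup\{\infty\}$. We may assume that $x'\ne\infty$. Indeed, the inversion in the sphere $|x|^2=1-\rho^2$ is an isometry of $Z_a$ which preserves $B$ and exchanges $0$ and $\infty$.

We have $\cosh k_j-1\ge(m-1)(\cosh d_j-\cos\vartheta_j)$. It follows that $(\cosh s_j-1)/(\cosh k_j-1)\to1$, and so
\begin{equation}\label{touch}
k_j-s_j=o(\min\{1,k_j\}).
\end{equation}

Suppose first that $x'$ is neither on $\partial B$ nor on the axis. It is not on the slit, since there $|t-t'|=\pi$, whereas $|t_j-t_j'|\le\pi a$. So $x'\in E$. By \eqref{ratio} and \eqref{touch} we get $w(x')=0$, contrary to \eqref{strict}.

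Suppose next that $x'\in\partial B$. Then $k_j=O(\operatorname{dist}(x_j',\partial B))$. By \eqref{ratio} and \eqref{touch}, the normal derivative of $w$ vanishes at $x'$. This contradicts Hopf's lemma.

\smallskip\noindent
\emph{Step 4: the point $x'$ is on the axis.}
Put $\beta=V^I(x')$. By \eqref{ratio} and \eqref{touch},
\begin{equation}\label{beta}
V_j(x_j')\to\beta .
\end{equation}
For $(\zeta,r)$ near $x'$, let
$$f(\zeta,r)=\int_{-\pi}^\pi w\cos\frac t2\,dt>0 .$$
As $w\ge0$ at $t=\pm\pi$, integration by parts gives $\int_{-\pi}^\pi w_{tt}\cos\frac t2\,dt\ge-f/4$. Hence
$$\Delta_\zeta f+f_{rr}+\frac{f_r}r-\frac f{4r^2}\le0 .$$
This means that $f/\sqrt r$ is superharmonic as a function on $\R^{n-2}\times(\R^3\setminus\{0\})$, radial in the second factor. Being positive, it is bounded away from zero near $x'$. Thus $f\ge c\sqrt r$ there.

Near $x'$ we have $V-\beta+C|x-x'|\ge w\ge0$, and the left side is periodic in $t$. Its mean over a period is therefore at least $c'\sqrt r$. Consequently the mean of $V$ over the sphere of radius $\delta$ about $x'$ \emph{in the cone} is at least $\beta-C\delta+c''\sqrt\delta$. Fix $\delta$ so small that this exceeds $\beta$.

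Choose a continuous function $\varphi$ on that sphere, supported away from the axis, with $0\le\varphi<V$ and with mean greater than $\beta$. Let $\hat\varphi$ be its bounded harmonic extension to the ball of radius $\delta$ in the cone. It is continuous at $x'$ by De Giorgi's theorem. Since $x'$ is a vertex of the cone, $\hat\varphi(x')$ equals the mean of $\varphi$. For large $j$ we have $V_j\ge\varphi$ on the sphere, and hence $V_j\ge\hat\varphi$ in the ball. So $\liminf V_j(x_j')\geq\hat\varphi(x')>\beta$, which contradicts \eqref{beta}.
\end{proof}

We now combine this with the a priori estimate. For a function $v$ on $\Hy\times\s^1$, write $v^*=\max_\theta v$ and $v_*=\min_\theta v$.

\begin{prop}\label{form}
Let $3\le n\le24$, $a_0\in(0,1)$ and $\eta>0$. There are $N\in\mathbb N$ and $\delta_0>0$ with the following property. If $\|\gamma-\gamma_{a_0}\|_{C^N(Z_{a_0})}\le\delta_0$ and $v$ is a bounded positive solution of \eqref{eqv}, then
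\begin{itemize}
\item[(i)] $v^*\le(1+\eta)v_*$;
\item[(ii)] every $W\in W^{1,2}(\s^n)$ with zero mean on the $\theta$-circles satisfies
$$\int_{\s^n}p\,(v^*)^{p-1}y^{-2}W^2\le\E(W)+(1+\eta)\int_{\s^n}y^{-2}W_\theta^2 .$$
\end{itemize}
\end{prop}

\begin{proof}
It suffices to prove (i) and (ii) for large $i$, for any sequence $(\gamma_i,v_i)$ as in Proposition \ref{bound}. The $v_i$ are uniformly bounded. Move arbitrary base points to a fixed point by isometries, and divide $v_i$ by its value there. A subsequence converges to a function as in Theorem \ref{sym}, which does not depend on $\theta$. This proves (i).

Without the division, a subsequence converges to a limit $v_\infty$ which is either zero or a bounded positive solution on $Z_{a_0}$. In both cases it does not depend on $\theta$. We claim that for all $\psi\in C_c^\infty(\Hy)$,
\begin{equation}\label{mode}
\int_\Hy p\,v_\infty^{p-1}\psi^2\le\int_\Hy|\nabla_\Hy\psi|^2+\Big(1-\frac{(n-2)^2}4\Big)\psi^2 .
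\end{equation}
For $v_\infty=0$ this holds because the bottom of the spectrum of $\Hy$ is $\frac{(n-2)^2}4$. Otherwise let $V=r^{-\frac{n-2}2}v_\infty$. By Theorem \ref{sym}, $\phi=-V_r$ is non-negative. It is not identically zero, since $v_\infty$ is bounded. Differentiating the equation of $V$ gives
$$-\Delta\phi+r^{-2}\phi=pV^{p-1}\phi .$$
So $\phi>0$, and the operator $-\Delta+r^{-2}-pV^{p-1}$ is non-negative. This is \eqref{mode}.

To pass to a global inequality we use the IMS localization formula \cite{CFKS}. Take $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$. For $T>1$, $j\in\mathbb Z$ and $l\in\mathbb Z^{n-2}$, put
$$\chi_{j,l}(\zeta,r)=\chi\Big(\frac{\log r}T-j\Big)\prod_{\iota=1}^{n-2}\chi\Big(\frac{\zeta_\iota}{Te^{(j+1)T}}-l_\iota\Big).$$
These functions have mutually congruent compact supports in $\Hy$. They satisfy $\sum\chi_{j,l}^2=1$ and $\sum|\nabla_\Hy\chi_{j,l}|^2\le C/T^2$. Fix $T$ with $C/T^2\le\eta/2$.

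Suppose that, for infinitely many $i$, the inequality
\begin{equation}\label{modei}
\int_\Hy p\,(v_i^*)^{p-1}\psi^2\le\int_\Hy|\nabla_\Hy\psi|^2+\Big(1+\eta-\frac{(n-2)^2}4\Big)\psi^2
\end{equation}
fails for some $\psi\in C_c^\infty(\Hy)$. We have
$$\sum|\nabla_\Hy(\chi_{j,l}\psi)|^2\le|\nabla_\Hy\psi|^2+\frac\eta2\psi^2 .$$
So one of the functions $\chi_{j,l}\psi$ violates \eqref{modei} with $\eta/2$ in place of $\eta$. After an isometry it is supported in a fixed compact set, on which a subsequence of $v_i^*$ converges uniformly to some $v_\infty$. This contradicts \eqref{mode}. Hence \eqref{modei} holds for large $i$.

Now integrate \eqref{modei} in $\theta$, and use \eqref{conf} and Wirtinger's inequality on the circles. We obtain (ii) for $W\in C_c^\infty(\Omega)$ with zero circular means. The general case follows by density and Fatou's lemma.
\end{proof}

\section{Singular spheres of variable cone angle and non-existence}

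We can now describe all constant scalar curvature metrics in the conformal class of $g_a$.

\begin{theorem}\label{inv-thm}
Let $3\le n\le24$ and $a_0\in(0,1)$. There is $\eps>0$ such that, if $|a-a_0|\le\eps$, every solution $u$ of the Yamabe equation for $g_a$ is independent of $\theta$. Up to a constant factor, $U=A^{1/2}u$ is then a positive $C^2$ solution of
\begin{equation}\label{nir}
-\Delta_{\s^n}U+\frac{n(n-2)}4U=KU^p
\end{equation}
on the round sphere.
\end{theorem}

\begin{proof}
Fix $\eta>0$ with $1+3\eta\le a_0^{-2}$. Take $\eps$ so small that $A^{-2}\ge1+2\eta$ and that Proposition \ref{form} applies to $\gamma=g_\Hy+A^2d\theta^2$.

Normalize $\lambda=1$, and let $v=y^{\frac{n-2}2}u$. For $\tau\in\R$, the rotated function $U^\tau=U(\cdot,\theta+\tau)$ also solves \eqref{eqU}. The difference $W=U^\tau-U$ has zero circular means. Subtract the two equations and test with $W$. Since $KU^{p-1}=y^{-2}v^{p-1}$, we obtain
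\begin{align*}
\E(W)+\int_{\s^n}A^{-2}y^{-2}W_\theta^2&=\int_{\s^n}K\big((U^\tau)^p-U^p\big)W\\
&\le\int_{\s^n}p\,(v^*)^{p-1}y^{-2}W^2\\
&\le\E(W)+(1+\eta)\int_{\s^n}y^{-2}W_\theta^2 .
\end{align*}
Hence $W_\theta=0$, and so $W=0$. Thus $U$ is independent of $\theta$, and it is a bounded weak solution of \eqref{nir} on $\s^n$. As $K$ is Lipschitz, $U$ is of class $C^2$. It is positive on $\s^n$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $\eps$ as in Theorem \ref{inv-thm}, and define $g_a$ by \eqref{ga}. Its cone angle, scalar curvature and Yamabe constant were discussed in Section 1. Suppose that its Yamabe equation has a solution. Then \eqref{nir} has a positive solution $U$.

Let $X$ be the gradient of $x_1$ on the round sphere $\s^n$. The Kazdan--Warner identity \cite{KW} gives
\begin{equation}\label{kw}
\int_{\s^n}X(K)\,U^{p+1}=0 .
\end{equation}
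It is proved by integration by parts, which is valid for $U\in C^2$ and $K$ Lipschitz.

The field $X$ is tangent to $\Sigma$ and to the hemispheres $\{\theta=\text{const}\}$. It satisfies $\mathcal L_Xg_D=-2x_1g_D$ and $X(y)=-x_1y$, so it is a Killing field of $g_\Hy$. Harmonic extension commutes with isometries of $\Hy$. Therefore $X(\Phi(A))$ is the harmonic extension of $\Phi'(a)X(a)$.

This boundary function is non-negative by assumption. It is not identically zero, because a continuous function on $\Sigma$ which is invariant under the flow of $X$ is constant. So $X(\Phi(A))>0$ on $D$. It follows that $X(A)>0$ and $X(K)<0$ on $\Omega$, which contradicts \eqref{kw}.
\end{proof}

\begin{rem}
The hypotheses $n\le24$ and $|a-a_0|\le\eps$ were used only to prove invariance. For every $n\ge3$ and every smooth non-constant $a>0$ with $X(a)\ge0$, of any size, the class of $g_a$ contains no rotationally invariant metric of constant scalar curvature.
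\end{rem}

\section{Perturbations without symmetry}

The proof above uses the exact form of $g_a$. We now show that the conclusion does not depend on it. Put
$$\sigma=|X|^2=1-x_1^2 .$$
This function vanishes, to second order, only at the two poles $x_1=\pm1$ of the edge.

\begin{theorem}\label{stable}
Let $5\le n\le24$ and $a_0\in(0,1)$. Let $g=g_a$, where $a=a_0+\eps x_1$ and $\eps>0$ is sufficiently small. There are $N\in\mathbb N$ and $\delta>0$ with the following property. Let $g'=g+\kappa$ be a Riemannian metric on $\Omega$, and define $f$ by $R_{g'}d\mu_{g'}=(R_g+f)d\mu_g$. If
\begin{gather*}
|\kappa|_g+|\mathcal L_X\kappa|_g\le\delta\sigma,\qquad|f|+|X(f)|\le\delta,\\
\|y^{-2}\kappa\|_{C^N(Z_{a_0})}\le\delta,
\end{gather*}
then the Yamabe equation for $g'$ has no solution.
\end{theorem}

For example, the hypotheses hold for every tensor $\kappa$ which is supported in a given compact subset of $\Omega$ and is sufficiently small in $C^\infty$.

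\begin{proof}
We choose a small $\eta>0$ with $1+3\eta\le a_0^{-2}$, then $\eps$, and finally $\delta\ll\eps$. We require that $A^{-2}\ge1+\frac12(a_0^{-2}-1)$ and that Proposition \ref{form} applies to $\gamma=y^{-2}g'$. The constants $c,C>0$ below depend only on $n$ and $a_0$.

Write $U=A^{1/2}u$ as before. The functional of the equation $L_{g'}u=u^p$ is $J+J'$, where
\begin{align*}
J(U)&=\frac12\B(U)-\frac1{p+1}\int_{\s^n}KU^{p+1},\\
J'(U)&=\int_{\s^n}\Big(b(du,du)+\frac{n-2}{8(n-1)}fu^2+b_0u^{p+1}\Big)d\mu_g .
\end{align*}
Here $b=\frac12(\frac{d\mu_{g'}}{d\mu_g}g'^{-1}-g^{-1})$ and $b_0=\frac1{p+1}(1-\frac{d\mu_{g'}}{d\mu_g})$. Since $|\mathcal L_Xg|_g\le C$, the coefficients $b,b_0$ and their Lie derivatives along $X$ are bounded by $C\delta\sigma$.

Suppose that there is a solution. As in Section 1, we may assume that $U$ is a bounded critical point of $J+J'$ in $W^{1,2}$. Put
$$\N=\int_{\s^n}\sigma|dU|^2+U^2+\sigma U^{p+1}>0,$$
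where $|dU|$ is the round norm of the full differential.

\smallskip\noindent
\emph{Step 1: a weighted energy estimate.}
Away from the poles, the round metric is $\sigma$ times the product metric on $\R\times\s^{n-1}$. Since $A\le1$, conformal invariance gives
$$\B(\varphi)\ge\frac{(n-2)^2}4\int_{\s^n}\sigma^{-1}\varphi^2 .$$
Test the equation with $\sigma U$, and use $|d\sqrt\sigma|^2=x_1^2\le1$. We get
$$\B(\sqrt\sigma\,U)-\int_{\s^n}U^2\le\int_{\s^n}\sigma KU^{p+1}+C\delta\N .$$
For $n\ge5$ we have $\frac{(n-2)^2}4\ge\frac94$, so the left side is at least $\frac59\B(\sqrt\sigma\,U)$. This controls $\int\sigma|dU|^2+U^2$. For small $\delta$ we conclude that
\begin{equation}\label{s1}
\N\le C\int_{\s^n}\sigma KU^{p+1}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the angular energy is small.}
Let $\overline U$ be the circular mean of $U$, and let $W=U-\overline U$. Test the equation with $\sigma W$. The coefficients of $\B$, and the functions $\sigma$, $K$, $\overline U$, do not depend on $\theta$. Hence
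\begin{align*}
\B(\sqrt\sigma\,W)-\int_{\s^n}x_1^2W^2&\le\int_{\s^n}\sigma K(U^p-\overline U^p)W+C\delta\N\\
&\le\int_{\s^n}p\,(v^*)^{p-1}y^{-2}\sigma W^2+C\delta\N .
\end{align*}
By Proposition \ref{form}(i), $|W|\le\eta U$. Apply Proposition \ref{form}(ii) to $\sqrt\sigma\,W$. Since $A^{-2}-1-\eta\ge c$, we find
\begin{equation}\label{s2}
\int_{\s^n}\sigma y^{-2}U_\theta^2\le C(\eta^2+\delta)\N .
\end{equation}

\smallskip\noindent
\emph{Step 3: a Pohozaev identity.}
Let $\Psi_\tau$ be the flow of $X$. Let $T_\tau$ be its conformal action on functions, defined by
$$y^{\frac{n-2}2}T_\tau U=(y^{\frac{n-2}2}U)\circ\Psi_\tau .$$
We claim that $(J+J')(T_\tau U)$ has zero derivative at $\tau=0$.

Let $\mathcal Q$ be the bilinear form of the linear part of the equation, and put $\mathcal Q_\tau=\mathcal Q(T_\tau\cdot,T_\tau\cdot)$. The function $\xi=X(\log A)$ is Lipschitz, by the proof of Lemma \ref{edge}. So after a change of variables, the coefficients of $\mathcal Q_\tau$ have bounded $\tau$-derivatives. As $T_{-\tau}U\to U$ in $W^{1,2}$,
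$$\mathcal Q(U,T_\tau U-T_{-\tau}U)=(\mathcal Q_\tau-\mathcal Q)(T_{-\tau}U,U)=\tau\,\dot{\mathcal Q}_0(U,U)+o(\tau).$$
Moreover $U$ is bounded and $\tau\mapsto T_\tau U$ is differentiable in $L^2$. Testing the equation with $(T_\tau U-T_{-\tau}U)/2\tau$ and letting $\tau\to0$ proves the claim.

The value $J(T_\tau U)$ is obtained from $J(U)$ by replacing $A$ with $A\circ\Psi_{-\tau}$. The derivative of $J'(T_\tau U)$ at $\tau=0$ is at most $C\delta\N$ in absolute value. Therefore
\begin{equation}\label{s3}
\Big|\int_{\s^n}\xi\Big(A^{-2}y^{-2}U_\theta^2-\frac1nKU^{p+1}\Big)\Big|\le C\delta\N .
\end{equation}

\smallskip\noindent
\emph{Step 4: conclusion.}
The function $A\Phi'(A)\xi$ is the harmonic extension of $\eps\,\Phi'(a)\,\sigma|_\Sigma$. We claim that the harmonic extension of $\sigma|_\Sigma$ is comparable to $\sigma$. Away from the poles, both are continuous and positive on $\overline D$. In half-space coordinates centered at a pole, both are comparable to $|\zeta|^2+r^2$, because for $n\ge5$ the kernel in \eqref{poisson} has finite second moment. Thus
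$$c\,\eps\sigma\le\xi\le C\eps\sigma .$$
Combining this with \eqref{s1}, \eqref{s2} and \eqref{s3}, we obtain
$$c\,\eps\N\le C\eps(\eta^2+\delta)\N+C\delta\N .$$
This is impossible when $\eta$ and $\delta/\eps$ are small.
\end{proof}

\end{document}
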